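# Automating redundancy proofs without new variables is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study proof search in systems that can make assumptions without loss of generality but can neither introduce new variables nor delete input clauses. These include the clausal systems BC⁻, RAT⁻, SBC⁻, SPR⁻, PR⁻ and SR⁻, as well as cutting planes with the redundance and dominance rules. We prove that all of them are NP-hard to automate. In particular, we obtain exponential lower bounds for the last system, with no bound on the coefficients.

The proofs build on the guarded extension variables that Yolcu and Heule used to separate some of these systems. We guard every variable of an arbitrary formula against all substitutions, and we then supply extension variables whose guard can be opened exactly when a given formula is satisfiable. We also answer a question of Yolcu and Heule on subsystems of Frege: SR⁻ does not simulate Res(2), whereas blocked clauses with deletion simulate all of DNF resolution.

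## 1 Introduction

A prover that may assume things without loss of generality can be exponentially faster than one that derives only logical consequences, provided that it knows what to assume. This paper concerns the cost of finding out.

The systems in question extend resolution or cutting planes by a rule that adds a constraint when it is accompanied by a *witness*, a substitution that repairs every solution violating the constraint. With new variables, such systems simulate extended resolution (ER). Without new variables they retain much of this power, and the prover has no definitions to invent. It is natural to ask whether they are *automatable*, that is, whether proofs can be found in time polynomial in the length of the shortest one. (All proofs in this paper are refutations.) We show that they are not, unless P = NP.

### 1.1 Motivation

#### 1.1.1 Proof complexity

Atserias and Müller [AM20] proved that automating resolution is NP-hard. The result has since been extended to cutting planes [GKMP20], algebraic systems [dRGN+21] and bounded-depth Frege [Pap24]. For ER, nonautomatability is known under cryptographic assumptions [KP98]. This conditional hardness passes to the clausal systems studied here, since they simulate ER once a formula is padded with spare variables [BT21, Lemma 2.2]. To our knowledge, it was open whether the weakest possible assumption, P ≠ NP, suffices.

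The existing reductions do not settle this. They rest on size lower bounds, and witnesses defeat the usual sources of such bounds. For instance, SPR⁻ has short proofs of the pigeonhole principle and can undo lifting with index gadgets [BT21].

#### 1.1.2 SAT solving

Satisfaction-driven clause learning [HKSB17] searches for proofs that use witnesses and no new variables. The redundance and dominance rules [GN21, BGMN23] express the symmetry breaking of SAT and pseudo-Boolean solvers. Our results limit every polynomial-time strategy for choosing witnesses in these settings.

### 1.2 Background

The clausal rules are blocked clauses (BC) [Kul99], resolution asymmetric tautologies (RAT), set-blocked clauses (SBC) [KSTB18], two forms of propagation redundancy (SPR and PR) [HKB20], and substitution redundancy (SR) [BT21]. The last generalizes all the others. A superscript "−" forbids new variables, and a prefix "D" allows arbitrary deletion.

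We write PB⁻ for the system of Bogaerts, Gocht, McCreesh and Nordström [BGMN23], namely cutting planes with redundance and dominance, under three restrictions:

- there are no new variables;
- input clauses are never deleted, although derived constraints may be;
- proofs by contradiction are nested to at most a fixed positive constant depth.

PB⁻ simulates SR⁻. The unrestricted system is plausibly stronger than ER [KT24].

Exponential lower bounds were proved for RAT⁻ by Buss and Thapen [BT21] and for SBC⁻ by Yolcu [Yol24]. Yolcu and Heule [YH23] introduced *guarded extension variables*: spare variables placed inside clauses that let one system use them and keep another from doing so. Yolcu [Yol24] guards them with an unsatisfiable formula, and removes them from a short SBC⁻ proof by a single well-chosen restriction. We take this idea as our starting point.

### 1.3 Results

Our main result uses a guard to distinguish two kinds of input rather than two proof systems.

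**Theorem 1.1.** *There is a polynomial-time map from formulas $\varphi$ to unsatisfiable formulas $\Delta_\varphi$ such that, for all sufficiently long $\varphi$:*

1. *if $\varphi$ is satisfiable, then $\Delta_\varphi$ has an SBC⁻ proof of size $|\varphi|^{O(1)}$;*
2. *if $\varphi$ is unsatisfiable, then every PB⁻ proof of $\Delta_\varphi$ has size at least $2^{|\varphi|}$.*

*Hence it is NP-hard to automate any system that simulates SBC⁻ and is simulated by PB⁻.*

We know of no earlier superpolynomial lower bound for PB⁻. Guarding only the extension variables is not enough here, because the original variables also admit useful witnesses. Our main technical step is to guard those as well. Its clausal form is the following.

**Theorem 1.2.** *There is a polynomial-time, satisfiability-preserving transformation $\mathcal G$ such that, for every unsatisfiable $\Gamma$:*

1. *a resolution proof of $\Gamma$ of size $S$ gives a resolution proof of $\mathcal G(\Gamma)$ of size $S\cdot|\Gamma|^{O(1)}$;*
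2. *an SR⁻ proof of $\mathcal G(\Gamma)$ of size $S$ gives a resolution proof of $\Gamma$ of size $(S\cdot|\Gamma|)^{O(\log^2|\Gamma|)}$.*

This extends the hardness result down to BC⁻ and RAT⁻.

**Theorem 1.3.** *It is NP-hard to automate any system that simulates resolution and is simulated by SR⁻.*

Yolcu and Heule [YH23, Sections 1.1 and 1.4] ask whether any of the clausal systems, and DBC⁻ in particular, simulates a subsystem of Frege stronger than resolution. Chi [Chi26] gives simulations by DBC⁻ on sparse formulas. We answer the question for all formulas.

**Theorem 1.4.** *SR⁻ does not simulate* Res(2)*. DBC⁻ simulates DNF resolution.*

Our lower bounds do not apply when input clauses can be deleted. Whether DRAT⁻ simulates ER, and whether it is NP-hard to automate, are not settled here. We have not tried to optimize any exponents.

## 2 Preliminaries

Logarithms are to base 2, and $[n]=\{1,\dots,n\}$.

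### 2.1 Propositional logic

A *formula* is a set of clauses, and $|\Gamma|$ is the length of its encoding. A *term* is a conjunction of literals. A *substitution* $\omega$ maps variables to literals or constants. We write $C|_\omega$ and $\Gamma|_\omega$ for the results of applying it, dropping from a formula the clauses that become trivially true. For an assignment $\beta$, the assignment $\beta\circ\omega$ maps $y$ to $\beta(\omega(y))$. Thus $\beta$ satisfies $C|_\omega$ exactly when $\beta\circ\omega$ satisfies $C$.

For a list $A$ of variables and a binary string $\gamma$, we write $A=\gamma$ for the corresponding term and $A\ne\gamma$ for the clause negating it.

A variable is *sensitive* at a satisfying assignment of a formula if flipping it falsifies the formula. We use the following consequence of the satisfiability coding lemma.

**Lemma 2.1** ([PPZ99])**.** *Let $\Phi$ be a formula whose clauses have at most $w$ literals. A uniformly random assignment satisfies $\Phi$ and has at least $s$ sensitive variables with probability at most $2^{-s/w}$.*

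### 2.2 Proof complexity

A system $P$ *simulates* $Q$ if $Q$-proofs can be translated into $P$-proofs in polynomial time. It is *automatable* if some algorithm finds a $P$-proof of each unsatisfiable $\Gamma$ in time polynomial in $|\Gamma|$ and the length of the shortest such proof.

We treat two kinds of *constraints* together. In the *clausal* case a constraint $C$ is a clause, and $\neg C$ is the set of unit clauses negating it. In the *linear* case $C$ is an integer linear inequality, and $\neg C$ consists of the complementary inequality. A trivially true constraint is allowed in both cases. Implication always refers to Boolean assignments.

**Definition 2.2.** A *derivation of depth $0$* from $\Gamma$ is a sequence of constraints, each of which belongs to $\Gamma$ or is implied by at most two earlier ones. A *derivation of depth $j+1$* may also derive $C$ by giving a depth-$j$ refutation of $\Gamma$, the earlier constraints and $\neg C$. The *size* is the total number of lines at all levels.

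Applying a substitution preserves derivations. A clausal refutation of size $S$ and any depth gives a resolution proof of size $O(S)$. To see this, append to each line the clauses currently assumed false, and note that a nontrivial clause implied by two clauses is a weakening of one of them or of their resolvent.

In *DNF resolution*, lines are disjunctions of terms. Besides the input clauses, the axioms $p\lor\bar p$ and weakening, there are two rules:

- *cut* derives $A\lor B$ from $A\lor\tau$ and $B\lor\bar\tau$, where $\bar\tau$ is the clause negating the term $\tau$;
- *$\land$-introduction* derives $A\lor B\lor(\tau\land\tau')$ from $A\lor\tau$ and $B\lor\tau'$.

Res(2) is the subsystem whose terms have at most two literals.

### 2.3 Redundancy criteria

A clause $C$ is *set-blocked* for a nonempty $L\subseteq C$ with respect to $\Gamma$ if $(C\setminus L)\cup(D\setminus\bar L)$ contains complementary literals whenever $D\in\Gamma$ meets $\bar L$ and misses $L$. It is *blocked* if $L$ is a singleton. SBC⁻ extends resolution by the addition of set-blocked clauses.

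Let $\alpha$ be the smallest assignment falsifying $C$. The SR rule adds $C$ to $\Gamma$, given a substitution $\omega$ that makes $C$ trivially true, if unit propagation refutes $\Gamma|_\alpha\cup\neg D$ for every $D\in\Gamma|_\omega$. The PR rule is the case in which $\omega$ is a partial assignment.

The redundance rule of [BGMN23] requires derivations of $\Gamma|_\omega$ and $C|_\omega$ from $\Gamma\cup\neg C$. The dominance rule requires derivations from $\Gamma\cup\neg C$ of the $\omega$-images of the core constraints, which include all undeleted input clauses. It also requires a refutation of $\Gamma\cup\neg C\cup O(Y,\omega(Y))$, where $O$ is a set of inequalities defining a preorder on assignments to the variables $Y$. Both rules have further conditions that we will not need.

Our lower bounds use only the following common features.

**Definition 2.3.** Let $\Delta$ be a formula with variables $Y$. A *witness proof* of $\Delta$ starts with $\Gamma=\Delta$ and adds constraints to $\Gamma$ until it adds a contradiction. To add $C$, it supplies a substitution $\omega$ over $Y$ and a set $E(Y,Y')$ of constraints over two copies of $Y$, such that each member of $E(Y,Y)$ is valid or is implied by one member of $\neg C$. It also supplies:

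- **(W1)** a derivation from $\Gamma\cup\neg C$ containing every clause of $\Delta|_\omega$;
- **(W2)** a refutation of $\Gamma\cup\neg C\cup E(Y,\omega(Y))$.

The added constraints and the derivations use only the variables $Y$. The *depth* of the proof is the largest depth of these derivations. Its *size* counts the steps, the lines of the derivations and the members of the sets $E$.

We do not need witness proofs to be sound.

**Lemma 2.4.** *An SR⁻ proof of $\Delta$ gives a clausal witness proof of depth $1$, and a PB⁻ proof gives a linear witness proof of constant depth. The new size is polynomial in the old size and $|\Delta|$.*

*Proof.* For an implied constraint, take the identity witness and $E=\varnothing$. For an SR or redundance step, let $E$ be $\neg C$ written in the variables $Y'$. Then $C|_\omega$ is derivable and contradicts $E(Y,\omega(Y))$. For a dominance step, take $E=O$, whose members in $O(Y,Y)$ are valid by reflexivity. In each case (W1) holds because the input clauses are present. Unit propagation checks are proofs by contradiction of polynomial size. Deletions of derived constraints can be ignored. ∎

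## 3 Lower bound for the bit pigeonhole principle

The formula $\mathrm{BPHP}_n$ gives each of $n+1$ pigeons a string of $\log n$ variables. For any two pigeons and any $\gamma\in\{0,1\}^{\log n}$, it has a clause saying that their strings are not both $\gamma$. It has polynomial-size SPR⁻ proofs [BT21, Theorem 4.4], and hence polynomial-size ER proofs.

Exponential lower bounds for this formula in cutting planes are known [HP17, BW25]. We need a bound that allows proofs by contradiction. We use the bottleneck counting method of Haken and Cook [HC99] in the form developed by Sokolov [Sok24] and by Beame and Whitmeyer [BW25]. What we add is the reduction to rectangles in Lemma 3.2, which permits an induction on depth.

Let $n=c^2$ with $c$ a power of two. Splitting each string in half identifies an assignment with a pair $(u,v)$, where the *row* $u$ and the *column* $v$ belong to $[c]^{n+1}$. A *rectangle* is a product of a set of rows and a set of columns. In a set $V$ of pairs, the *section* of a column is the set of rows paired with it, and symmetrically for rows.

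Call $V$ a *triangle* if its column sections are totally ordered by inclusion, and likewise its row sections. Let $V(C)$ be the set of pairs falsifying an inequality $C$. Then $V(C)\cap R$ is a triangle for every rectangle $R$.

Let $F$ be a forest on the pigeons. A row or column *respects* $F$ if it is constant on each component. It *collides with* $F$ if it gives equal values to two distinct pigeons in the same component. A forest with $w$ edges is respected by a $c^{-w}$ fraction of the rows and connects at most $w^2$ pairs of pigeons.

**Definition 3.1.** A set $V$ is *$w$-narrow* if every row and every column respects some forest with at most $w$ edges with which all members of its section collide. It is *$(w,\varepsilon)$-narrow* if it becomes $w$-narrow after deleting at most an $\varepsilon$ fraction of all $c^{n+1}$ rows and at most an $\varepsilon$ fraction of all columns.

Subsets of $w$-narrow sets are $w$-narrow. The union of two $w$-narrow sets is $2w$-narrow, by taking a spanning forest of the union of the two forests.

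**Lemma 3.2.** *Let $w\ge1$ be an integer with $(4w)^4\le c$. If every rectangle contained in a triangle $V$ is $(4w,c^{-w})$-narrow, then $V$ is $(w,2c^{-w/2})$-narrow.*

*Proof.* Put $\delta=c^{-w}$ and $B=16w^2$. We build a tree of forests rooted at the empty forest.

At a forest $F$ with fewer than $w$ edges, let $Y_F$ be the set of columns that do not collide with $F$. If $Y_F$ has density at most $\delta$, delete it and give $F$ no children.

Otherwise, let $T_F$ consist of the $\delta c^{n+1}+1$ columns of $Y_F$ with the largest sections in $V$. Let $X_F$ be the smallest of these sections. The rectangle $X_F\times T_F$ lies in $V$, so it is $(4w,\delta)$-narrow. Some $v^*\in T_F$ is not among its exceptional columns. Hence $v^*$ respects a forest $F^*$ with at most $4w$ edges, with which all nonexceptional rows of $X_F$ collide.

Delete the exceptional rows and the columns $T_F$. For each pair $\{i,i'\}$ connected in $F^*$, give $F$ the child obtained by adding the edge $\{i,i'\}$. This child is a forest, since $v^*_i=v^*_{i'}$ and $v^*$ does not collide with $F$. There are at most $B$ children.

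Finally, at each forest with $w$ edges, delete all rows that respect it.

Let $u$ be a surviving row that respects a forest $F$ in the tree. Then $F$ has fewer than $w$ edges. Suppose that some surviving column $v$ with $(u,v)\in V$ does not collide with $F$. Then $v\in Y_F\setminus T_F$, so $u\in X_F$. Thus $u$ collides with $F^*$ and respects a child of $F$. Descending from the root, we therefore reach a forest as required for $u$.

Repeat the construction with rows and columns exchanged. Each tree has at most $B^w/3$ nodes with fewer than $w$ edges and at most $B^w$ nodes with $w$ edges. The fraction deleted on either side is at most
$$(\delta+2\delta)B^w/3+\delta B^w=2(B/c)^w\le 2c^{-w/2}.\qquad∎$$

**Lemma 3.3.** *Let $w\ge1$ be an integer with $(4^{j+1}w)^4\le c$, and let $2S\le c^w$. Let $R$ be a rectangle such that $V(C)\cap R$ is $w$-narrow for all $C\in\Gamma$. If $\Gamma$ has a linear refutation of depth $j$ and size at most $S$, then $R$ is $(w,2Sc^{-w/2})$-narrow.*

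*Proof.* We use induction on $j$. Process the outermost lines in order, shrinking $R$ so that $V(C)\cap R$ is $w$-narrow for every processed line $C$. Lines from $\Gamma$ need no work. For any other line $C$, consider a rectangle $R'\subseteq V(C)\cap R$.

If $C$ is implied by at most two earlier lines, then $R'$ is $2w$-narrow.

If $C$ is proved by contradiction, then $\neg C$ holds throughout $R'$. So every premise of the inner refutation has a $4w$-narrow set of falsifying pairs in $R'$. By induction with $j-1$ and $4w$, the rectangle $R'$ is $(4w,2Sc^{-2w})$-narrow, and $2Sc^{-2w}\le c^{-w}$.

In both cases Lemma 3.2 applies to $V(C)\cap R$, at the cost of a $2c^{-w/2}$ fraction of the rows and columns. The last line is falsified by every pair, so the remaining rectangle is $w$-narrow. ∎

**Theorem 3.4.** *For every fixed $j$, and $n$ a power of four, linear refutations of $\mathrm{BPHP}_n$ of depth $j$ have size $2^{\Omega(n^{1/8})}$.*

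*Proof.* Let $w=\lfloor n^{1/8}/4^{j+1}\rfloor$, and suppose that the size is at most $c^{w/2}/4$. The set $V(C)$ is $1$-narrow for each clause $C$ of $\mathrm{BPHP}_n$. By Lemma 3.3, the set of all pairs is $(w,1/2)$-narrow. At least half of the columns then collide with the forest of any surviving row. However, the fraction of columns that do so is at most $w^2/c<1/2$. ∎

## 4 Guarding every variable

### 4.1 The transformation

Let $\Gamma$ have variables $x_1,\dots,x_n$. Adding unused variables if necessary, we assume that $n$ exceeds a suitable absolute constant. Put
$$r=\lceil4\log n\rceil,\qquad h=5r+3.$$

**Keys.** For each literal $\lambda$ over $x_1,\dots,x_n$ and each $\ell\in[n^2]$, introduce an *address* $A_{\lambda,\ell}$. It consists of four *blocks* of $h$ variables each, called *keys*. Different addresses are disjoint, and the keys of a block occupy positions $1,\dots,h$. There are $M=8n^3$ blocks and $N=Mh$ keys, and $2N\le2^r$.

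**Check variables.** Give each key literal $g$ its own $r$-element subset of $\{r+2,\dots,3r+1\}$. This is possible because $\binom{2r}{r}\ge2^r$. Let $S_g$ be the union of this subset with $\{3r+2,\dots,h\}$. A *shape* is one of the following subsets of $[h]$:

- (a) any set of size $r$;
- (b) a prefix $[i]$ with $r<i\le3r+1$;
- (c) a set $S_g$, which has size $3r+2$.

A *check term* with *home* block $P$ has one literal, of either sign, for each key of $P$ in the positions of some shape. These keys form its *body*. For the shape $S_g$, we require the key of $g$ to lie outside $P$, and we include $g$ in the term as well. So a check term has at most $h$ keys, at most one of which lies outside its home.

For every check term $\tau$, introduce a variable $y_\tau$ and clauses expressing $y_\tau\leftrightarrow\tau$. Keys and check variables together are the *frame variables*. Their number $K$ satisfies $K\le N+M3^h<2^{2h}$.

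**Data variables.** Introduce $d_{\lambda,\ell,\gamma}$ for every address $A_{\lambda,\ell}$ and every $\gamma\in\{0,1\}^{4h}$. For all choices of indices, add the clauses

- (D1) $\bar d_{\lambda,\ell,\gamma}\lor p$, for each literal $p$ of the term $A_{\lambda,\ell}=\gamma$;
- (D2) $\bar d_{\lambda,\ell,\gamma}\lor(A_{\lambda,\ell'}\ne\delta)\lor d_{\lambda,\ell',\delta}$, for $\ell\ne\ell'$;
- (D3) $\bar d_{\lambda,1,\gamma}\lor\bar d_{\bar\lambda,1,\delta}$;
- (D4) $(A_{\lambda,1}\ne\gamma)\lor(A_{\bar\lambda,1}\ne\delta)\lor d_{\lambda,1,\gamma}\lor d_{\bar\lambda,1,\delta}$.

All clauses introduced so far are *guard clauses*. Each contains at most two data variables. Let
$$\lambda^*=\bigvee_\gamma d_{\lambda,1,\gamma},\qquad C^*=\bigvee_{\lambda\in C}\lambda^*.$$
The formula $\mathcal G(\Gamma)$ consists of the guard clauses and the clauses $C^*$ for $C\in\Gamma$. Since $h=O(\log n)$, it is computable in polynomial time.

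Let $k$ be an assignment to the keys, and let $\beta_k$ be its extension to the frame variables in which each $y_\tau$ has the value of $\tau$. Call $d_{\lambda,\ell,\gamma}$ *active* under $k$ if $k$ satisfies $A_{\lambda,\ell}=\gamma$. The substitution $\rho_k$ agrees with $\beta_k$ on frame variables, maps each active $d_{\lambda,\ell,\gamma}$ to $\lambda$, and maps the other data variables to $0$. Then
$$\mathcal G(\Gamma)|_{\rho_k}=\Gamma.$$
The satisfying assignments of the guard clauses are exactly the assignments $\beta_{k,x}=x\circ\rho_k$ with $x\in\{0,1\}^n$. In particular, $\mathcal G(\Gamma)$ is satisfiable exactly when $\Gamma$ is.

**Lemma 4.1.** *A resolution or* Res(2) *proof of $\Gamma$ gives a proof of $\mathcal G(\Gamma)$ in the same system that is larger by a factor of $n^{O(1)}$.*

*Proof.* Replace each literal $\lambda$ by $\lambda^*$. Replace each term $\lambda\land\mu$ by the disjunction of all $d\land d'$ with $d\in\lambda^*$ and $d'\in\mu^*$.

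Consider a cut on $\lambda\land\mu$. From $B^*\lor(\bar\lambda)^*\lor(\bar\mu)^*$ and (D3), derive $B^*\lor\bar d\lor\bar d'$ for each such pair, and cut the terms $d\land d'$ one at a time. A cut on a single literal is handled in the same way and uses only resolution. An $\land$-introduction becomes one $\land$-introduction for each pair $d,d'$. The translated axiom $\lambda^*\lor(\bar\lambda)^*$ follows from (D4) by resolving on the $8h$ keys. ∎

### 4.2 Witnesses that preserve the frame

The design has two purposes. Under a random $\rho_k$, the variables of $\Gamma$ sit at unpredictable locations, so a witness that overwrites the keys loses track of almost all of them. The check variables ensure that a witness which retains information about the keys cannot change any key. We prove the second fact first.

Call a substitution $\eta$ over the frame variables *simple* if it maps keys to key literals or constants. For a set $T$ of keys, let $\pi(T)$ be the set of keys occurring in their images. For a term $\tau$, write $\pi(\tau)$ for $\pi(\operatorname{var}(\tau))$.

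Say that $k$ is *valid* for $\eta$ if $\beta_k\circ\eta=\beta_{k'}$ for some $k'$. This means that $\eta(y_\tau)$ and $\tau|_\eta$ have the same value for every $\tau$. Validity is therefore expressed by a formula in the keys whose clauses have at most $2h$ literals. Sensitivity in the next lemma refers to this formula.

**Lemma 4.2.** *Let $\eta$ be simple, and let $\beta_k\circ\eta=\beta_{k'}$. Let $Z$ be the union of the blocks containing a key that is sensitive at $k$. If two different blocks $P$ satisfy $|\pi(P)\setminus Z|\ge2$, then $k'=k$.*

*Proof.* Let $\tau$ be a check term true under $k'$ with $|\pi(\tau)\setminus Z|\ge2$. We first show that some check term $\tau'$ true under $k$ satisfies
$$\operatorname{var}(\tau')\setminus Z=\pi(\tau)\setminus Z.\tag{1}$$
The literal $\eta(y_\tau)$ is true under $\beta_k$. Flipping a key outside $Z$ preserves validity, so it falsifies this literal exactly when it falsifies $\tau|_\eta$. That happens exactly for the keys in $\pi(\tau)$. A true constant, key literal or negated check variable is falsified by at most one such flip. Hence $\eta(y_\tau)$ is a true check variable $y_{\tau'}$, and (1) holds.

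At most one key of $\tau'$ lies outside its home. So its home is not contained in $Z$ and is therefore disjoint from $Z$. By (1), the body of $\tau'$ is contained in $\pi(\tau)$.

Now fix a block $P$ with $|\pi(P)\setminus Z|\ge2$. Choose $a,b\in P$ whose images involve different keys outside $Z$.

*The block is mapped onto a block.* Let $T\subseteq P$ have size $r$ and contain $a$ and $b$. Apply (1) to the term with body $T$ that is true under $k'$. Every body has at least $r$ keys, so $\pi(T)$ has exactly $r$ keys and lies in a block $P'$ disjoint from $Z$. This block contains the key of $\eta(a)$, so it does not depend on $T$. Any two keys of $P$ belong to some such $T$. Hence $\pi$ induces a bijection from $P$ to $P'$.

Consequently, (1) applies to every check term $\tau$ with home $P$ that is true under $k'$. The resulting $\tau'$ has home $P'$ and body $\pi(\tau)\cap P'$.

*The bijection preserves the shapes $S_g$.* For $r<i\le3r+1$, the only shape of size $i$ is $[i]$. The bijection therefore preserves each of these prefixes. It follows that it fixes each of the positions $r+2,\dots,3r+1$ and preserves the set $\{3r+2,\dots,h\}$.

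*Keys outside $P$ keep their values.* Let $g$ be a key literal that is true under $k'$ and whose key lies outside $P$. Apply (1) to the term with home $P$ and shape $S_g$ that is true under $k'$. The body of $\tau'$ includes the positions $S_g$ of $P'$. No shape is larger than $S_g$, so $\tau'$ has shape $S_g$ and contains $g$. Thus $g$ is true under $k$.

The same argument for the second block covers the keys in $P$. ∎

### 4.3 Arbitrary witnesses

We now show that, after a random $\rho_k$ and a few queries, every witness either violates the formula or changes nothing.

**Lemma 4.3.** *Let $\Gamma$ be unsatisfiable, let $t\in[n]$, and let $\omega$ be a substitution over the variables of $\mathcal G(\Gamma)$. With probability at least $1-5\cdot2^{-t}$ over a uniform $k$, there is a decision tree on $x_1,\dots,x_n$ of depth at most $11h^2t$ with the following property. For each leaf $\alpha$, the formula*
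$$\Phi_\alpha=\bigl((\mathcal G(\Gamma)|_\omega)|_{\rho_k}\bigr)|_\alpha$$
*satisfies one of these conditions:*

1. *$\Phi_\alpha$ has a unit propagation refutation;*
2. *$\Phi_\alpha$ contains a set $H$ of clauses with at most two literals each, such that $\beta_{k,x}\circ\omega=\beta_{k,x}$ for every $x$ that extends $\alpha$ and satisfies $H$.*

*Proof.* Put $s=10h^2t$. We exclude five events, each of probability at most $2^{-t}$. Distinct active data variables have disjoint addresses. Hence a fixed list of $m$ literals involves at least $i$ distinct active data variables with probability at most
$$(m2^{-4h})^i.\tag{2}$$

**Event 1.** The images of the frame variables under $\omega$ involve at least $t$ active data variables. By (2), the probability is at most $(K2^{-4h})^t\le2^{-t}$.

**Event 2.** At least $t$ blocks are home to a check term $\tau$ that is true under $k$ and whose variable $y_\tau$ occurs in the image of a key. At most $N$ check variables occur in these images, and bodies in different blocks are disjoint. The probability is thus at most $(N2^{-r})^t\le2^{-t}$.

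Define a family $\Omega$ of simple substitutions by modifying the images of the frame variables under $\omega$ in all of the following ways.

- Choose fewer than $t$ of the data variables that occur in these images. Replace them by $1$ and all other data variables by $0$.
- Then choose fewer than $t$ blocks and values for their keys. In the images of keys only, replace $y_\tau$ by $0$ if its home was not chosen. Otherwise replace it by the restriction of $\tau$ to the values chosen for its home, which is a constant or a key literal.

The family does not depend on $k$, and
$$|\Omega|\le(K+1)^t(M2^h+1)^t\le2^{4ht}.$$
If Events 1 and 2 do not occur, then for every $x$ there is an $\eta\in\Omega$ such that $\beta_k\circ\eta$ agrees with $\beta_{k,x}\circ\omega$ on the frame variables. To obtain it, choose the occurring data variables that are true under $\beta_{k,x}$, and the blocks counted in Event 2 with their values under $k$.

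**Event 3.** For some $\eta\in\Omega$, the assignment $k$ is valid and has at least $s$ sensitive keys. By Lemma 2.1, the probability is at most $2^{4ht}2^{-s/(2h)}\le2^{-t}$.

A *sketch* consists of an $\eta\in\Omega$, a union $Z$ of fewer than $s$ blocks, and an assignment $z$ to $Z$. There are at most $2^{4ht+2hs}$ sketches. Call a literal $\lambda$ *flat* for a sketch if all four blocks $P$ of $A_{\lambda,1}$ satisfy $|\pi(P)\setminus Z|\le1$.

If $\lambda$ is flat, then the image of $A_{\lambda,1}$ under $\eta$ takes at most 16 values $\gamma$ over the key assignments extending $z$. The *list* of the sketch consists of the images $\omega(d_{\lambda,1,\gamma})$ for these $\lambda$ and $\gamma$. It has at most $32n\le2^h$ members.

**Event 4.** The list of some sketch involves at least $s$ active data variables. By (2), the probability is at most $2^{4ht+2hs}2^{-3hs}\le2^{-t}$.

**Event 5.** For some literal $\lambda$ and some $x\in\{0,1\}^n$,
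$$\text{for all }\ell,\gamma:\quad\beta_{k,x}(\omega(d_{\lambda,\ell,\gamma}))=1\iff d_{\lambda,\ell,\gamma}\text{ is active under }k,\tag{3}$$
and yet no active variable $d=d_{\lambda,\ell,\gamma}$ satisfies $\omega(d)=d$.

To bound the probability, fix $\lambda$ and $x$. Condition (3) is expressed by a formula in the keys whose clauses have at most $8h$ literals. Suppose that it holds at $k$ and that $A_{\lambda,\ell}$ contains no key sensitive for it. Let $d$ be the active variable of this address.

The literal $\omega(d)$ is true, and flipping any of the $4h$ keys of $A_{\lambda,\ell}$ makes it false. Frame literals depend on at most $h$ keys, and a negated data variable is falsified by at most one flip. So $\omega(d)$ is a true data variable with address $A_{\lambda,\ell}$, which means that $\omega(d)=d$.

Event 5 thus requires a sensitive key in each of $n^2$ addresses. By Lemma 2.1, its probability is at most
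$$2n\cdot2^n\cdot2^{-n^2/(8h)}\le2^{-n}\le2^{-t}.$$

Fix a $k$ for which none of the five events occurs. The tree first queries the variables of $\rho_k(d)$ for the fewer than $t$ active variables $d$ counted in Event 1. The image of every frame variable is now a constant. If these constants do not form an assignment $\beta_{k'}$, then a guard clause is falsified and condition 1 holds. Otherwise there are two cases.

**Case 1: $k'=k$.** Let $H$ consist of the clauses of $\Phi_\alpha$ that come from guard clauses. Each has at most two literals. If $x$ extends $\alpha$ and satisfies $H$, then $\beta_{k,x}\circ\omega=\beta_{k,x'}$ for some $x'$.

For each $\lambda$ true under $x'$, condition (3) holds. Since Event 5 does not occur, $\omega$ fixes an active variable $d_{\lambda,\ell,\gamma}$. This variable is then true under $\beta_{k,x}$, so $\lambda$ is true under $x$. Hence $x'=x$, and condition 2 holds.

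**Case 2: $k'\ne k$.** Choose $\eta\in\Omega$ with $\beta_k\circ\eta=\beta_{k'}$, and let $Z$ be as in Lemma 4.2. Since Event 3 does not occur, $\eta$, $Z$ and the values of $k$ on $Z$ form a sketch. By Lemma 4.2, at most one literal $\lambda$ is not flat for it.

Let $d_\lambda$ be the variable $d_{\lambda,1,\gamma}$ that is active under $k'$. With at most one exception, the images $\omega(d_\lambda)$ belong to the list of the sketch. Since Event 4 does not occur, they involve at most $s$ data variables active under $k$. After at most $s$ further queries, all these images are constants.

If the constants falsify (D3) or (D4), then condition 1 holds. Otherwise they define an assignment to $x_1,\dots,x_n$, which falsifies some $C\in\Gamma$. Each variable of $C^*$ that is active under $k'$ has image $0$. For each of the other variables, a clause (D1) reduces to the negation of its image. Together with the image of $C^*$, these clauses give a unit propagation refutation.

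The depth of the tree is at most $t+s\le11h^2t$. ∎

### 4.4 Eliminating witnesses

To accommodate the extension variables of Section 5, we allow an additional formula. Call $\Lambda$ *$\nu$-frozen* if it has exactly one satisfying assignment and has $\nu$ distinguished variables such that each clause contains at most two other variables. The empty formula is $0$-frozen.

**Lemma 4.4.** *Let $\Gamma$ be unsatisfiable, and let $\Delta=\mathcal G(\Gamma)\cup\Lambda$, where $\Lambda$ is $\nu$-frozen and shares no variables with $\mathcal G(\Gamma)$. Suppose that $\Delta$ has a witness proof of depth $j$ and size $S$. Then $\Gamma$ has a refutation, with the same kind of constraints, of depth $j+2$ and size*
$$2^\nu(2S)^{O(\log^2n)}|\Delta|^{O(1)}.$$

*Proof.* Let $t=\lceil\log S\rceil+3$. If $t>n$, exhaustive case analysis refutes $\Gamma$ in size $O(S)$. So assume that $t\le n$.

Each witness $\omega$ induces a substitution over the variables of $\mathcal G(\Gamma)$, by replacing the variables of $\Lambda$ in their images with the unique satisfying values. Since $5S2^{-t}<1$, a single $k$ satisfies Lemma 4.3 for all these substitutions. Let $\rho$ extend $\rho_k$ by the satisfying assignment of $\Lambda$. Then $\Delta|_\rho=\Gamma$.

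Extend the tree for $\omega$ by at most $\nu$ queries, so that the images of the distinguished variables of $\Lambda$ become constants. At a leaf satisfying condition 2, add the restricted clauses of $\Lambda|_\omega$ to $H$. They have at most two literals, and they force the images of all variables of $\Lambda$ to take their satisfying values. Thus $\alpha$ and $H$ together imply
$$\rho(y)\leftrightarrow\rho(\omega(y))\quad\text{for every variable }y\text{ of }\Delta.\tag{4}$$

We now derive $C|_\rho$ for each added constraint $C$, in order. There is nothing to do if it is trivially true. Otherwise, assume its negation. Applying $\rho$ to (W1) derives $(\Delta|_\omega)|_\rho$.

For each leaf $\alpha$, we prove the clause negating $\alpha$ by a second, nested contradiction. Assume $\alpha$, and restrict the clauses just derived. Under condition 1, unit propagation gives the contradiction.

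Under condition 2, we first derive the implications in (4). This takes polynomial size, because resolution is implicationally complete and produces only $O(n^2)$ clauses from $\alpha$ and $H$. Let $e(Y,Y')\in E$. The constraint $e(Y,Y)|_\rho$ follows in one step from the assumed negation of $C|_\rho$.

Change the second argument from $Y$ to $\omega(Y)$ one variable at a time. A clause or an inequality is either nondecreasing or nonincreasing in each variable. So each new constraint follows from the preceding one and one implication in (4). We obtain $E(Y,\omega(Y))|_\rho$, and applying $\rho$ to (W2) gives the contradiction.

Resolving the leaf clauses along the tree completes the derivation of $C|_\rho$. There are at most $S$ trees, each has at most $2^{11h^2t+\nu}$ leaves, and each leaf costs $S|\Delta|^{O(1)}$ lines. ∎

*Proof of Theorem 1.2.* The first part follows from Lemma 4.1. For the second, apply Lemma 2.4 and Lemma 4.4 with $\Lambda=\varnothing$, and convert the resulting clausal refutation into resolution. ∎

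## 5 Hardness of automation using guarded extension variables

### 5.1 Systems between SBC⁻ and PB⁻

Let $\varphi$ have variables $z_1,\dots,z_m$, and let $b,e_1,\dots,e_q$ be further variables. None of them occurs in $\mathcal G(\Gamma)$. Define
$$\mathcal L_q(\varphi)=\{\bar z_i\lor b:i\in[m]\}\ \cup\ \{\bar e_i\lor b:i\in[q]\}\ \cup\ \{\bar b\lor D:D\in\varphi\}.$$
While $b$ is false, all these variables are forced to be false. A prover who knows a satisfying assignment of $\varphi$ can make $b$ true with one set-blocked clause, after which the $e_i$ are free to serve as extension variables.

**Lemma 5.1.** *Suppose that $\varphi$ is satisfiable, that $\Gamma$ has $n$ variables and an ER proof of size $S$, and that $q\ge n+S$. Then $\mathcal G(\Gamma)\cup\mathcal L_q(\varphi)$ has an SBC⁻ proof of size polynomial in $S$, $|\Gamma|$ and $|\varphi|$.*

*Proof.* Let $a$ satisfy $\varphi$. We claim that $C=b\lor z_1\lor\dots\lor z_m$ is set-blocked for
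$$L=\{b\}\cup\{z_i:a_i=1\}.$$
A clause that meets $\bar L$ and misses $L$ has the form $\bar b\lor D$ with $D\in\varphi$. Since $a$ satisfies $D$ and $D$ misses $L$, it contains some $\bar z_i$ with $a_i=0$. Then $z_i\in C\setminus L$, which proves the claim. Add $C$ and resolve it with the clauses $\bar z_i\lor b$ to obtain $b$.

For each $i\in[n]$, add $\bar e_i\lor x_i^*$. This clause is blocked for $\bar e_i$, because $e_i$ has no positive occurrence. Then add $e_i\lor\bar d\lor\bar b$ for each $d\in x_i^*$. It is blocked for $e_i$, because each of the two clauses containing $\bar e_i$ contains $b$ or $d$.

Rename each $x_i$ to $e_i$ in the ER proof, and rename its extension variables to the remaining $e_i$. For each definition $e\leftrightarrow p\land p'$, in order, add
$$\bar e\lor p,\qquad\bar e\lor p',\qquad e\lor\bar p\lor\bar p'\lor\bar b,$$
omitting tautologies. These clauses are blocked for the same reasons. Then resolve away $\bar b$.

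From $\bar e_i\lor x_i^*$ and (D3), derive $\bar e_i\lor\bar d$ for each $d\in(\bar x_i)^*$. These clauses and the clauses $e_i\lor\bar d$ turn each $C^*$ into the renamed clause $C$ by resolution. The resolution part of the ER proof completes the refutation. ∎

*Proof of Theorem 1.1.* Let $n$ be the least power of four that is at least $|\varphi|^{16}$. Let $q=n^{O(1)}$ bound the number of variables of $\mathrm{BPHP}_n$ plus the size of its ER proof. Put
$$\Delta_\varphi=\mathcal G(\mathrm{BPHP}_n)\cup\mathcal L_q(\varphi).$$
If $\varphi$ is satisfiable, Lemma 5.1 gives the upper bound.

If $\varphi$ is unsatisfiable, then only the all-zero assignment satisfies $\mathcal L_q(\varphi)$. This formula is therefore $(m+1)$-frozen, with $b,z_1,\dots,z_m$ distinguished. By Lemmas 2.4 and 4.4 and Theorem 3.4, a PB⁻ proof of size $S$ satisfies
$$2^{m+1}(Sn)^{O(\log^2n)}\ge2^{\Omega(n^{1/8})}.$$
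Since $m\le|\varphi|$, this gives $\log S=\Omega(|\varphi|^2/\log^2|\varphi|)$, which exceeds $|\varphi|$ for long $\varphi$.

Finally, suppose that a system between SBC⁻ and PB⁻ is automatable. Run its algorithm on $\Delta_\varphi$ for the polynomial time guaranteed in the satisfiable case. For long $\varphi$, it returns a correct proof within that time exactly when $\varphi$ is satisfiable. ∎

### 5.2 Systems between resolution and SR⁻

The proof of Lemma 5.1 changes several variables in one step, which BC⁻ and RAT⁻ cannot do. For these systems we combine Theorem 1.2 with the following result.

**Theorem 5.2** ([AM20])**.** *There is a polynomial-time map from 3-CNFs $\varphi$ to formulas $\Psi$ such that $\Psi$ has a resolution proof of size $|\Psi|^{O(1)}$ if $\varphi$ is satisfiable, and has none of size at most $2^{|\Psi|^{\varepsilon}}$ otherwise. Here $\varepsilon>0$ is a constant.*

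*Proof of Theorem 1.3.* If $\varphi$ is satisfiable, then $\mathcal G(\Psi)$ has a resolution proof of size $|\Psi|^{O(1)}$. Otherwise, either $\mathcal G(\Psi)$ is satisfiable, or by Theorem 1.2 it requires SR⁻ proofs of size $2^{|\Psi|^{\Omega(1)}}$. An automating algorithm distinguishes the two cases as before. ∎

## 6 Comparison with subsystems of Frege

The two theorems of this section together give Theorem 1.4.

### 6.1 Separation of Res(2) from SR⁻

**Theorem 6.1.** *There are formulas of length $n^{O(1)}$ that have* Res(2) *proofs of size $n^{O(1)}$ but require SR⁻ proofs of size $2^{n^{\Omega(1)}}$.*

*Proof.* Segerlind, Buss and Impagliazzo [SBI04] give polynomial-size formulas $\Gamma_n$ that have polynomial-size Res(2) proofs and require resolution proofs of size $2^{n^{\Omega(1)}}$. By Lemma 4.1 and Theorem 1.2, the formulas $\mathcal G(\Gamma_n)$ are as required. ∎

### 6.2 Simulation of DNF resolution by DBC⁻

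The negation of a DNF is a set of clauses, so a clausal proof can keep a pointer to a false line and move it towards the axioms. We make room for the pointer by two known devices: eliminating one variable [BT21], and freeing logarithmically many variables by case analysis [Chi26, Theorem 4.4].

**Theorem 6.2.** *DBC⁻ simulates DNF resolution.*

*Proof.* DBC⁻ simulates DPR⁻ [KRH18, BT21], so we may use PR steps. Suppose that we have a DNF resolution proof of $\Gamma$, and choose a variable $y$ of $\Gamma$.

Let $\Gamma'$ consist of the nontautological clauses $C\lor D$ with $C\in\Gamma|_{y=0}$ and $D\in\Gamma|_{y=1}$. Derive $\Gamma'$ by resolution and weakening, and delete all other clauses. The formula $\Gamma'$ has a DNF resolution proof of polynomial size: derive each $D\in\Gamma|_{y=1}$ by appending it to every line of the proof of $\Gamma|_{y=0}$, and then refute $\Gamma|_{y=1}$.

Pad this proof to $S$ lines, with $S$ a power of two. Choose a list $T$ of $\log S$ variables of $\Gamma$ other than $y$. If there are too few, exhaustive case analysis already has polynomial size. Identify $[S]$ with the assignments to $T$.

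It suffices to derive $T\ne\sigma$ for each assignment $\sigma$ to $T$, and then resolve these clauses. Let $\Theta\supseteq\Gamma'$ be the current set of clauses, which does not mention $y$. By restriction and padding, $\Gamma'|_\sigma$ has a proof $L_1,\dots,L_S$ that mentions neither $T$ nor $y$, with $L_S$ empty.

Add the blocked clause $\bar y$. By weakening, add:

- $y\lor C$ for each $C\in\Theta$;
- $\bar y\lor C$ for each $C\in\Gamma'|_\sigma$;
- $\bar y\lor(T\ne i)\lor\bar\tau$ for each $i\in[S]$ and each consistent term $\tau$ of $L_i$.

Delete $\bar y$ and $\Theta$. Let $\alpha_i$ set $y=1$ and $T=i$. Under $\alpha_i$, the current clauses restrict to $\Gamma'|_\sigma$ together with the negations of the terms of $L_i$. Since $L_S$ is empty, we can add $y\lor(T\ne\sigma)$ by PR with witness $\alpha_S$.

Next, for $i=S,\dots,1$, we add $B_i=\bar y\lor(T\ne i)$. Every $\alpha_j$ with $j<i$ satisfies all clauses added at stages $S,\dots,i$.

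- If $L_i$ is an input clause or an axiom, then $B_i$ follows by unit propagation.
- If $L_i$ is a weakening of $L_j$, then $B_i$ is PR with witness $\alpha_j$.
- Otherwise $L_i$ has premises $L_j=A\lor\tau$ and $L_{j'}$, where we may assume that $\tau$ is consistent. For both cut and $\land$-introduction, once $\tau$ is set to true, each negated term of $L_{j'}$ is satisfied or coincides with a restricted negated term of $L_i$. So $B_i\lor\bar\tau$ is PR with witness $\alpha_{j'}\cup\tau$. After this addition, all negated terms of $L_j$ are present under $\alpha_i$. Hence $B_i$ is PR with witness $\alpha_j$.

Resolving the clauses $B_i$ gives $\bar y$. Use it to recover $\Theta$ and $T\ne\sigma$, and delete all clauses that mention $y$. Each of the $S$ rounds has polynomial size and can be constructed in polynomial time. ∎
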